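\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Restricted integrable representations over quantum tori]{Vertex Operators and the Restricted Integrable Representations of $\widehat{gl}_n$ over a Quantum Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible restricted integrable modules for $\widehat{gl}_n(\C_Q)$, $n\ge2$, for every quantum torus $\C_Q$ in two or more variables and at every level. No grading and no finiteness of weight spaces is assumed. Up to a character, each such module occurs in a tensor product of Fock spaces on which the algebra acts by matrix versions of the vertex operators of Berman, Gao and Tan.
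\end{abstract}

\maketitle

\section*{\S0. Introduction}

This paper extends the vertex operator construction of Berman, Gao and Tan [BGT] and proves that the extension is exhaustive. Building on [F], [BS] and [G1,2], those authors obtained the homogeneous and principal realizations of $\widehat{gl}_n(\C_Q)$ from a single family of operators, and decomposed the Fock space into irreducible modules. Their modules have level one, and in their quantum tori $\C_Q[t_0^{\pm1},\dots,t_\nu^{\pm1}]$ the variables $t_1,\dots,t_\nu$ commute. The modules are \emph{integrable}, in that root vectors act locally nilpotently, and \emph{restricted}, in that the generating series in $t_0$ are fields. We find all the irreducible modules with these two properties, for every matrix $Q$.

For affine Kac--Moody algebras such modules have a highest weight [DLM]. Over quantum tori, integrable highest weight modules were studied by Eswara Rao [R]. The closest result to ours is due to Chen, Li, Tan and Wang [CLTW1]. For $\nu=1$ and $q_{10}$ not a root of unity, they classified the irreducible restricted integrable modules which are $\N$-\emph{graded}, and realized them in fermionic Fock spaces. For general $\nu$, restricted modules are related to vertex algebras in [CLTW2]. When all $q_{ij}$ are roots of unity there is a classification of integrable modules with finite dimensional weight spaces, for a larger algebra with more center and with derivations (see [RB] and its references).

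The answer is expressed through \emph{slopes}. A slope is a primitive linear form on $\Z^{\nu+1}$, positive on the exponent of $t_0$, such that the monomials with exponents in its kernel commute up to roots of unity. Modules of non-zero level exist exactly when $\C_Q$ has trivial center and admits a slope. For $\nu\ge2$ the slope is then unique, and each irreducible module is forced to be graded by it. For $\nu=1$ there are infinitely many slopes, and the irreducible modules are tensor products of graded modules of different slopes. As soon as two slopes occur the product has no grading bounded on one side, so it lies outside the list of [CLTW1].

Section one contains notation and some identities. In Section two we construct the modules and prove that they are irreducible. The main result is Theorem 3.1. Its proof occupies Section three, where slopes are extracted from an arbitrary module, and Section four, where the module is identified. The last section gives applications, among them a converse to the construction of [BGT].

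Several of our tools are borrowed. Mapping $q$-difference operators to infinite matrices goes back to [GL] and [KRd], and Fock modules of rational slope for $n=\nu=1$ are studied in [BG]. We use Garland's identity [Ga] and Thurston's theorem on integral norms [T], the latter with the argument of de la Salle [S]. The splitting of a module into tensor factors is modelled on [CP], [L] and [GTW]. In [L] and [GTW] the generating series are assumed to satisfy polynomial conditions, whereas most of our work goes into deriving such conditions. The form of the answer was suggested by the slope decomposition of formal $q$-difference modules (see [SV]), which is not used in the proofs.

\section*{\S1. Preliminaries}

Throughout, $n\ge2$, $\nu\ge1$ and $\N=\{0,1,2,\dots\}$. Let $\Gamma=\Z^{\nu+1}$, with basis $\be_0,\dots,\be_\nu$ and norm $|\gamma|=\sum|\gamma_i|$. Let $A=\C_Q$ be the algebra with generators $t_0^{\pm1},\dots,t_\nu^{\pm1}$ and relations $t_it_j=q_{ij}t_jt_i$, where $q_{ii}=q_{ij}q_{ji}=1$. It has the basis $t^\gamma=t_0^{\gamma_0}\cdots t_\nu^{\gamma_\nu}$, and $t^\beta t^\gamma=\omega(\beta,\gamma)t^\gamma t^\beta$ for an alternating bicharacter $\omega$. We put
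$$\Rad=\{\gamma\in\Gamma\mid\omega(\gamma,\Gamma)=1\}.$$
Thus $\Rad=0$ means that the center of $A$ is $\C$. We write $\phi(a)$ for the constant term of $a\in A$.

As in [BGT], $\g=\widehat{gl}_n(A)$ is the space $gl_n(A)\oplus\C c_0\oplus\dots\oplus\C c_\nu$, where the $c_i$ are central and, with $c(\beta)=\sum\beta_ic_i$,
\begin{equation}
[E_{ij}(t^\beta),E_{kl}(t^\gamma)]=\delta_{jk}E_{il}(t^\beta t^\gamma)-\delta_{il}E_{kj}(t^\gamma t^\beta)+\delta_{jk}\delta_{il}\phi(t^\beta t^\gamma)c(\beta).\tag{1.1}
\end{equation}
We call the elements $E_{ij}(t^\gamma)$ \emph{monomials}. A $\g$-module is \emph{integrable} if the monomials with $i\ne j$ act locally nilpotently. It is \emph{restricted} if, for each vector $w$ and all $i,j,\gamma$, we have $E_{ij}(t^{\gamma+m\be_0})w=0$ for $m\gg0$. The bound on $m$ may depend on $\gamma$.

An irreducible module has countable dimension, so its endomorphisms are scalars and the Jacobson density theorem applies over $\C$. The scalar by which $c_0$ acts is its \emph{level}.

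Let $\fd_\gamma$ be the span of the $E_{ii}(t^\gamma)$ if $\gamma\notin\Rad$. If $\gamma\in\Rad$, let it be the span of the $E_{ii}(t^\gamma)-E_{jj}(t^\gamma)$, together with $c_0,\dots,c_\nu$ when $\gamma=0$. Put $\g'_\gamma=\fd_\gamma+\sum_{i\ne j}\C E_{ij}(t^\gamma)$. By (1.1) and the next lemma, $\g'=\bigoplus\g'_\gamma$ is the derived algebra of $\g$.

\begin{stmt}{Lemma 1.2}
Let $\beta,\gamma\in\Gamma$.

(i) If $i\neq j$, then $E_{ij}(t^{\beta+\gamma})\in[\fd_\gamma,E_{ij}(t^\beta)]$.

(ii) $\fd_{\beta+\gamma}$ is spanned by the $[E_{1j}(t^{\beta+\eta}),E_{j1}(t^{\gamma-\eta})]$ with $j\ne1$ and $|\eta|\le1$.
\end{stmt}

\begin{proof}
For (i) use $E_{ii}(t^\gamma)$ if $\gamma\notin\Rad$, and $E_{ii}(t^\gamma)-E_{jj}(t^\gamma)$ otherwise. The bracket in (ii) is a non-zero multiple of
$$E_{11}(t^{\beta+\gamma})-\omega(\beta+\gamma,\beta+\eta)E_{jj}(t^{\beta+\gamma})+\delta_{\beta+\gamma,0}\,c(\beta+\eta),$$
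and the middle coefficient varies with $\eta$ exactly when $\beta+\gamma\notin\Rad$.
\end{proof}

Let $i\ne j$ and $g=t^\beta$. Let $p\in A$ have all its exponents in a subsemigroup of $\Gamma$ not containing $0$. Then the formulas
\begin{equation}
\begin{gathered}
e(X^l)=E_{ij}(gp^l),\qquad f(X^l)=E_{ji}(p^lg^{-1}),\\
h(X^l)=E_{ii}(gp^lg^{-1})-E_{jj}(p^l)+\delta_{l0}\,c(\beta)
\end{gathered}\tag{1.3}
\end{equation}
define a homomorphism $sl_2\otimes\C[X]\to\g$. We call it the \emph{current algebra of} $(i,j,g,p)$. Define $\sigma_r\in U(sl_2\otimes\C[X])$ by
$$\sum_{r\ge0}\sigma_rz^r=\exp h(\log(1+zX)).$$
The next lemma is a form of Garland's identity.

\begin{stmt}{Lemma 1.4}
Let $w$ be a vector in an $sl_2\otimes\C[X]$-module with $f(1)^Nw=0$.

(i) If $e(X^l)w=0$ for all $l\ge1$, then $\sigma_rw=0$ for $r\ge N$, and
$$\sum_{l=0}^N(-1)^lf(X^l)\sigma_{N-l}w=0.$$

(ii) If $e(X^l)w=0$ for $1\le l\le N$, then this holds for all $l\ge1$.
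\end{stmt}

\begin{proof}
The Gauss decomposition of $2\times2$ matrices and the Campbell--Hausdorff formula give, as formal series in $y$ and $z$,
\begin{multline*}
\exp(z\,e(X))\exp(y\,f(1))\\
=\exp f\Big(\frac y{1+yzX}\Big)\cdot\sum_r\sigma_r(yz)^r\cdot\exp e\Big(\frac{zX}{1+yzX}\Big).
\end{multline*}
Apply this to $w$. The coefficients of $y^rz^r$ and $y^{N+1}z^N$ give (i). In (ii) the last factor sends $w$ to $w+(-y)^Nz^{N+1}e(X^{N+1})w$ modulo $z^{N+2}$, and the other two factors involve only $y^az^b$ with $a\ge b$. So the coefficient of $y^Nz^{N+1}$ gives $e(X^{N+1})w=0$. Now replace $N$ by $N+1$ and repeat.
\end{proof}

We recall a standard fact. If a finite dimensional Lie algebra is generated by ad-nilpotent elements which act locally nilpotently on a module, then the module is locally finite. Indeed, the span of all elements acting locally nilpotently is stable under $\exp\operatorname{ad}$ of the generators, so it is the whole algebra, and the Poincar\'e--Birkhoff--Witt theorem applies. In particular each triple $e(1),h(1),f(1)$ from (1.3) acts locally finitely on an integrable module.

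\begin{stmt}{Lemma 1.5}
On an irreducible restricted integrable module the $E_{ii}(1)$ are diagonalizable and the level $k$ lies in $\N$. If $k=0$, the module is one dimensional.
\end{stmt}

\begin{proof}
The first claim follows from the preceding remark, since the identity matrix is central. An eigenvector of $E_{11}(1)-E_{22}(1)$ with eigenvalue $\mu$ is killed by $E_{12}(t_0^m)$ and $E_{21}(t_0^m)$ for $m\gg0$. Hence $km\pm\mu\in\N$ for $m\gg0$, and $k\in\N$. If $k=0$, then $E_{11}(1)-E_{22}(1)$ acts as zero, and the ideal it generates is $\g'$.
\end{proof}

\section*{\S2. Fock Spaces and Vertex Operators}

In this section we construct the modules which appear in the classification. We assume here that $\Rad=0$.

\begin{stmt}{Definition 2.1}
A slope of $Q$ is a surjective homomorphism $\ell:\Gamma\to\Z$ such that $\ell(\be_0)>0$ and $\omega(\beta,\gamma)$ is a root of unity for all $\beta,\gamma\in\ker\ell$.
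\end{stmt}

For $\nu=1$ the condition on $\omega$ is automatic. For $\nu\ge2$ there is at most one slope, since a non-zero vector in the kernels of two distinct slopes would have a non-zero multiple in $\Rad$.

Fix a slope $\ell$ and an element $s=t^{\beta_0}$ with $\ell(\beta_0)=1$. Let $R$ be the span of the $t^\gamma$ with $\gamma\in\ker\ell$, and let $Z$ be its center. We use the following facts on quantum tori at roots of unity (see [BGK], [DP]). We have $R=Z\oplus[R,R]$, where the summands are spanned by the central and the non-central $t^\gamma$ respectively. Moreover $R$ is an Azumaya algebra of rank $d^2$ over $Z$, for some $d=d_\ell$. Hence $R/JR\cong M_d(Z/J)$ for each ideal $J\subset Z$ of finite codimension, and the simple $R$-modules have dimension $d$ and correspond to the characters of $Z$.

For $\gamma\in\ker\ell$ define $q_\gamma$ by $t^\gamma s=q_\gamma st^\gamma$. If $\gamma\ne0$ and $t^\gamma\in Z$, then $q_\gamma$ is not a root of unity, because $\Rad=0$. So for a simple $R$-module $W$ the summands of $A\otimes_RW=\bigoplus_{j\in\Z}s^jW$ are pairwise non-isomorphic simple $R$-modules. Choose a set $\mathcal W_\ell$ such that each simple $R$-module is isomorphic to $s^jW$ for exactly one pair $(W,j)\in\mathcal W_\ell\times\Z$.

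Choose a basis $w_1,\dots,w_d$ of $W\in\mathcal W_\ell$, and let $\mathbf v_1,\dots,\mathbf v_n$ be the standard basis of $\C^n$. We give $\mathbf v_i\otimes s^jw_\mu$ the index $d(i-nj-1)+\mu\in\Z$, and we call $\mathbf v_i\otimes s^jW$ the \emph{block} numbered $i-nj$. In this basis $gl_n(A)$ acts on $\C^n\otimes(A\otimes_RW)$ by $\Z\times\Z$ matrices with finitely many non-zero diagonals.

Let $\Pi$ be the projection onto the basis vectors of index $\le0$, that is, those with $j\ge1$. Let $\mathfrak a_\infty$ be the central extension of the Lie algebra of all such matrices by the cocycle $\tr([\Pi,x]y)\mathbf k$. Define a linear form $\tau$ on $gl_n(A)$ by
$$\tau(E_{ii}(t^\gamma))=\frac{q_\gamma}{1-q_\gamma}\tr_W(t^\gamma)\qquad(\gamma\ne0,\ t^\gamma\in Z),$$
and $\tau=0$ on all other monomials.

\begin{stmt}{Lemma 2.2}
The assignments $x\mapsto x+\tau(x)\mathbf k$ for $x\in gl_n(A)$, and $c(\gamma)\mapsto d\,\ell(\gamma)\mathbf k$, define a homomorphism $\g\to\mathfrak a_\infty$.
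\end{stmt}

\begin{proof}
Let $x,y$ be monomials with exponents $\beta,\beta'$, and put $\gamma=\beta+\beta'$. All central terms vanish unless $\ell(\gamma)=0$, and then we may assume $m=\ell(\beta)\ge0$. Let $\kappa$ be the trace of $xy$ on $\C^n\otimes W$. It is zero unless $t^\gamma\in Z$. The trace of $xy$ on $\C^n\otimes s^jW$ is $q_\gamma^j\kappa$, and that of $yx$ on $\C^n\otimes W$ is $q_\gamma^m\kappa$. Hence
$$\tr([\Pi,x]y)=\kappa(q_\gamma+\dots+q_\gamma^m).$$
For $\gamma\ne0$ this is $\tau(xy-yx)$. For $\gamma=0$ it is $m\kappa$, as (1.1) requires.
\end{proof}

For $\lambda=\sum_{p\in\Z}m_p\varpi_p$, a finite sum of fundamental weights with $m_p\in\N$, let $L(\lambda)$ be the irreducible highest weight $\mathfrak a_\infty$-module. We recall its standard properties from [KRa].
\begin{itemize}
\item $L(\varpi_p)$ is the part of charge $p$ of the fermionic Fock space, where the matrix units act as normally ordered products $:\psi_{p'}\psi^*_{p''}:$.
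\item $L(\lambda+\lambda')$ is a submodule of $L(\lambda)\otimes L(\lambda')$, and $\mathbf k$ acts on $L(\lambda)$ as $|\lambda|=\sum m_p$.
\item The $L(\lambda)$ remain irreducible and pairwise non-isomorphic over the algebra $sl_\infty$ generated by the off-diagonal matrix units.
\item A given vector is killed by all but finitely many of the matrix units on any fixed diagonal other than the main one.
\end{itemize}
We write $L(W,\lambda)$ for $L(\lambda)$ regarded as a $\g$-module through Lemma 2.2.

Let $V_M=\mathcal S\otimes\C[\bigoplus_{i=1}^M\Z\varepsilon_i]$ be the Fock space of [BGT, \S2], where $\mathcal S$ is the polynomial algebra in $M$ families of bosons. It carries the vertex operators $X(\pm\varepsilon_i,z)=\sum_{r\in\Z+1/2}x_r(\pm\varepsilon_i)z^{-r}$. By the boson--fermion correspondence, $V_M$ is the fermionic Fock space of the conjugate pairs $x_r(\varepsilon_i)$, $x_{-r}(-\varepsilon_i)$. Its vacuum is killed by the $x_r(\pm\varepsilon_i)$ with $r>0$. The operators of [BGT] are
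$$X_{i,i'}(a,z)=\,:X(\varepsilon_i,z)X(-\varepsilon_{i'},az):\,=\sum_{m,r}a^r:x_{r+m}(\varepsilon_i)x_{-r}(-\varepsilon_{i'}):z^{-m},$$
where a square root of $a$ has been chosen.

Now take any factorization $n=MN$, and write $(i,l)$ for the index $(i-1)N+l$, where $1\le i\le M$ and $1\le l\le N$. For $m\in\Z$, $\gamma\in\ker\ell$ and $a^N=q_\gamma$, put
$$Y_{ii'}(m,\gamma,a)=\sum_{Nj-l+l'=m}a^{1-l'}E_{(i,l),(i',l')}(s^jt^\gamma),$$
the sum being over $j\in\Z$ and $1\le l,l'\le N$. By Vandermonde's determinant these elements form a basis of $gl_n(A)$. We label the generators of the lattice of $V_{Md}$ as $\varepsilon_{i\mu}$, with $1\le\mu\le d$, and write $(t^\gamma)_{\mu\mu'}$ for the matrix of $t^\gamma$ on $W$.

\begin{stmt}{Theorem 2.3}
The Fock space $V_{Md}$ is a restricted integrable $\g$-module, on which $c(\gamma)$ acts as $d\,\ell(\gamma)$ and $\sum_mY_{ii'}(m,\gamma,a)z^{-m}$ acts as
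$$a^{1/2}\sum_{\mu,\mu'}(t^\gamma)_{\mu\mu'}X_{i\mu,\,i'\mu'}(a,z)+\tau(Y_{ii'}(0,\gamma,a)).$$
It is isomorphic to $\bigoplus_{p\in\Z}L(W,\varpi_p)$.
\end{stmt}

\begin{proof}
Match $\mathbf v_{(i,l)}\otimes s^jw_\mu$ with the fermion $x_r(\varepsilon_{i\mu})$, where $r=Nj-l+\frac12$. Then $r>0$ exactly when $j\ge1$, so the two normal orderings agree. The matrix $Y_{ii'}(m,\gamma,a)$ sends the basis vector labelled $(i',\mu',r)$ to the sum over $\mu$ of $a^{r+1/2}(t^\gamma)_{\mu\mu'}$ times the one labelled $(i,\mu,r+m)$. This and Lemma 2.2 give the formula and the decomposition.

For the remaining claims we may take $N=1$. The usual energy on $V_{nd}$ is at least $(\beta,\beta)/2$ on the component of a lattice vector $\beta$, and $E_{ii'}(t^\gamma)$ lowers it by $\ell(\gamma)$. Since $\ell(\be_0)>0$, the module is restricted. Let $i\ne i'$ and apply $E_{ii'}(t^\gamma)^r$ to a fixed vector. The energy changes linearly in $r$, while $(\beta,\beta)$ grows quadratically. So the result is zero for large $r$.
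\end{proof}

The choices $N=1$ and $M=1$ give the homogeneous and principal pictures. When $\ell(\gamma)=\gamma_0$ and $d=1$ we recover, up to normalization, the operators of [BGT, \S4].

Let $\mathcal W$ be the disjoint union of the $\mathcal W_\ell$ over all slopes. We have $\g=\g'\oplus\C I$, where $I$ is the identity matrix. So the one dimensional modules are the $\C_\zeta$, $\zeta\in\C$, on which $I$ acts as $\zeta$. For a family $\boldsymbol\lambda=(\lambda_W)_{W\in\mathcal W}$ of weights as above, almost all zero, we put
\begin{equation}
L(\boldsymbol\lambda,\zeta)=\C_\zeta\otimes\bigotimes_{W\in\mathcal W}L(W,\lambda_W).\tag{2.4}
\end{equation}
Up to the factor $\C_\zeta$ this is a submodule of a tensor product of the Fock spaces of Theorem 2.3. Hence it is restricted and integrable.

To study these modules we attach to a slope $\ell$ the grading
$$\deg E_{ij}(t^\beta)=n\ell(\beta)+j-i.$$
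Let $\g=\n_-\oplus\fl\oplus\n_+$ be the decomposition by the sign of the degree, so that $\fl$ is spanned by the $E_{ii}(R)$ and the $c_i$. The parts of degree $1$ and $-1$ are spanned by the following elements, where $r\in R$ and $1\le a<n$:
$$e_a(r)=E_{a,a+1}(r),\quad e_n(r)=E_{n1}(rs),\quad f_a(r)=E_{a+1,a}(r),\quad f_n(r)=E_{1n}(s^{-1}r).$$
Fix $u=t^\alpha\in Z$ with $\alpha\ne0$, and put $q=q_\alpha$. If $\nu=1$ we require that $\alpha$ generate $\ker\ell$. Expressions such as $xu^m$, for $x\in gl_n(A)$, denote matrix products.

\begin{stmt}{Lemma 2.5}
The algebra $\n_\pm$ is generated by its part of degree $\pm1$. Let $B$ be a commutative algebra and $\mathfrak a$ a Lie $B$-subalgebra of $\n_\pm\otimes B$. Suppose that each monomial $x$ of degree $\pm1$ satisfies $xP(u)B[u]\subset\mathfrak a$ for some monic $P\in B[X]$. Then so does each monomial in $\n_\pm$. The same is true with ``a power of $X$'' in place of ``monic''.
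\end{stmt}

\begin{proof}
A monomial $x=E_{ij}(t^\beta)$ of degree $\pm(m+1)$, $m\ge1$, is a multiple of a matrix product $x'x''$ of monomials of degrees $\pm1$ and $\pm m$. By induction these have polynomials $P'$ and $P''$. Take $y'=x'P'(u)$ and $y''\in x''P''(u)B[u]$. Then $\mathfrak a$ contains
$$[y'u,y'']=y'uy''-y''y'u\quad\text{and}\quad[y',uy'']=y'uy''-q^{\ell(\beta)}y''y'u.$$
If $i\ne j$ then $y''y'=0$, and if $i=j$ then $q^{\ell(\beta)}\ne1$. So $y'uy''\in\mathfrak a$, and we may take $P$ proportional to $XP'(q^eX)P''(X)$ for a suitable integer $e$. The same computation with $P'=P''=1$, applied to $xu^{-1}$, proves the first assertion.
\end{proof}

For $\nu=1$ and $M\ge1$, let $\fk_M$ be the subalgebra generated by the $e_a(u^m)$, $f_a(u^m)$ and $E_{aa}(u^m)$ with $m\ge M$. By Lemma 2.5, every monomial $x$ satisfies $xu^m\in\fk_M$ for $m\gg0$. For $\nu\ge2$ we put $\fk_M=\g'$.

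\begin{stmt}{Proposition 2.6}
(i) The modules $L(\boldsymbol\lambda,0)$ with $\boldsymbol\lambda$ supported on $\mathcal W_\ell$ are irreducible and pairwise non-isomorphic over each $\fk_M$.

(ii) The $\g$-modules $L(\boldsymbol\lambda,\zeta)$ are irreducible and pairwise non-isomorphic.
\end{stmt}

\begin{proof}
(i) In the factor labelled $W$, the element $e_a(r)$ is a sum over $j$ of matrices sending block $a+1-nj$ to block $a-nj$. The $j$-th of these is the matrix of $r$ on $s^jW$. The same holds for $f_a(r)$ in the opposite direction. On finitely many given vectors, in one or two of our modules, only finitely many pairs $(W,j)$ contribute.

The $s^jW$ are non-isomorphic simple modules, so we can prescribe the action of $r$ on finitely many of them. For $\nu=1$ we can do so with $r\in u^M\C[u]$, by interpolation at distinct non-zero points. Thus any matrix unit joining adjacent blocks in a single factor agrees on the given vectors with an element of $\fk_M$. These units generate $\bigoplus_Wsl_\infty$, and (i) follows.

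(ii) The action of $I$ determines $\zeta$ once $\boldsymbol\lambda$ is known, so for $\nu\ge2$ we are done. Let $\nu=1$. Among the slopes occurring in one or two given modules, choose $\ell$ with $\ell(\be_1)/\ell(\be_0)$ least, and take $\alpha=(-\ell(\be_1),\ell(\be_0))$. The other slopes are positive on $\alpha$.

Write each module as $L\otimes L'$, where $L$ collects the factors of slope $\ell$. Each vector of $L'$ is killed by $\fk_M$ for $M\gg0$. By (i) and the density theorem, every submodule has the form $L\otimes L''$, and $L''$ is then a $\g$-submodule of $L'$. For the same reason an isomorphism between two such modules forces their factors $L$ to coincide, and is induced by an isomorphism of their factors $L'$. We conclude by induction on the number of slopes.
\end{proof}

\section*{\S3. Restricted Integrable Representations}

We return to an arbitrary matrix $Q$. Our main result is the following.

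\begin{stmt}{Theorem 3.1}
Let $n\ge2$ and $\nu\ge1$, and let $V$ be an irreducible restricted integrable $\widehat{gl}_n(\C_Q)$-module.

(i) If $\Rad\ne0$, then $V$ is one dimensional.

(ii) If $\Rad=0$, then $V\cong L(\boldsymbol\lambda,\zeta)$ for a unique pair $(\boldsymbol\lambda,\zeta)$, and every pair occurs.
\end{stmt}

In view of Lemma 1.5 and Proposition 2.6, we may assume in this section and the next that $V$ has level $k\ge1$. The first step is to describe which elements of $\g$ kill a given vector. For $0\ne w\in V$ let
$$S_r(w)=\{\gamma\in\Gamma\mid\g'_{\gamma+\eta}w=0\text{ for all }|\eta|\le r\},\qquad S(w)=S_2(w).$$
Lemma 1.2 gives $S_1(w)+S_1(w)\subset S_0(w)$, so $S(w)$ is a semigroup. It does not contain $0$, because $c_0w\ne0$. Put
$$b_w(\gamma)=\inf\{j\in\Z\mid\gamma+j'\be_0\in S(w)\text{ for all }j'\ge j\}.$$
Then $b_w<\infty$ since $V$ is restricted, $b_w$ is subadditive, and $b_w(0)\ge1$. It follows that $b_w$ is finite, and that the limit
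\begin{equation}
\val(\gamma)=-\lim_{m\to\infty}b_w(m\gamma)/m\tag{3.2}
\end{equation}
exists in $\mathbb R$.

The function $\val$ is superadditive and $\N$-homogeneous, and $\val(\gamma+\be_0)=\val(\gamma)+1$. It is non-negative on $S(w)$, where $b_w(m\gamma)\le b_w(0)$. It is also independent of $w$. Indeed, any other non-zero $w'$ lies in $U(\g)w$, and $\g'$ is an ideal. Hence $S(w')\supset S_r(w)$ for some $r$, so $b_{w'}-b_w$ is bounded above, and by symmetry it is bounded.

\begin{stmt}{Lemma 3.3}
For $w\ne0$ there is an integer $C$ with the following property. If $i\ne j$ and $b\ge b_w(0)$, then $w$ is killed by every product of $kb+C$ operators $E_{ij}(t^\gamma)$ with $b_w(\gamma)\le b$.
\end{stmt}

\begin{proof}
Let $a$ be a linear combination of such $t^\gamma$. The exponents of $p=t_0^ba$ lie in $S(w)$. In the current algebra of $(i,j,t_0^{-b},p)$, the vector $w$ is therefore killed by $f(1)$ and by all $h(X^l)$ with $l\ge1$. Since $h(1)=E_{ii}(1)-E_{jj}(1)-kb$, the theory of $sl_2$ gives $e(1)^{kb+C}w=0$, with $C$ depending only on $w$.

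The series $\exp(\frac12h(\log(1+zX)))$ fixes $w$ and conjugates $e(1)$ into $e(1)+ze(X)$. Taking the highest power of $z$, we get $E_{ij}(a)^{kb+C}w=0$. The operators $E_{ij}(a)$ commute, so polarization finishes the proof.
\end{proof}

The next lemma shows that the values of $\val$ have a gap just below zero.

\begin{stmt}{Lemma 3.4}
If $\val(\alpha)>-1/(2k)$, then $b_w(m\alpha)$ is bounded above for $m\in\N$. In particular $\val(\alpha)\ge0$.
\end{stmt}

\begin{proof}
We may assume that $\alpha\ne0$, and we are free to change $w$. Use the current algebra of $(1,2,1,t^\alpha)$, and take for $w$ an eigenvector of $h(1)$. Put $b_m=\max_{0\le l\le m}b_w(l\alpha)$, so that $\limsup b_m/m<1/(2k)$.

Let $w'\ne0$ be obtained from $w$ by a product of maximal length of the operators $e(X^l)$, $0\le l\le m$. These operators kill $w'$. By Lemma 3.3 the eigenvalue of $h(1)$ on $w'$ is at most $2kb_m$ plus a constant. We choose $m$ so large that it is less than $m$. Then $f(1)^mw'=0$, and Lemma 1.4(ii) gives
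$$E_{12}(t^{l\alpha})w'=0\qquad\text{for all }l\in\N.$$

Let $\gamma,\gamma',\gamma''\in S_1(w')$, $|\eta|\le1$ and $l\in\N$. Taking brackets with $\fd_{\gamma+\eta}$, or with $E_{2j}(t^{\gamma+\eta})$ for $j>2$, we see that $E_{1j}(t^{l\alpha+\gamma+\eta})$ kills $w'$ for all $j\ne1$. By Lemma 1.2(ii) so does $\fd_{l\alpha+\gamma+\gamma'}$. By Lemma 1.2(i) so does $E_{ij}(t^{l\alpha+\gamma+\gamma'+\gamma''})$ for $i\ne j$. For $r\gg0$, each vector within distance $2$ of $r\be_0$ is a sum of two, and also of three, elements of $S_1(w')$. Hence $l\alpha+r\be_0\in S(w')$ for all such $r$ and all $l$.
\end{proof}

\begin{stmt}{Proposition 3.5}
(i) The function $\val$ is the minimum of finitely many rational linear forms, each equal to $1$ at $\be_0$.

(ii) For each $w\in V$ we have $\g'_\gamma w=0$ whenever $\val(\gamma)$ is large enough.

(iii) Given $w\in V$, $i\ne j$ and $\rho\in\mathbb R$, there is an $N$ such that $w$ is killed by every product of $N$ operators $E_{ij}(t^\gamma)$ with $\val(\gamma)\ge\rho$.
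\end{stmt}

\begin{proof}
By Lemma 3.4 the numbers $m\val(\gamma)+j$, with $m\in\N$ and $j\in\Z$, avoid the interval $(-1/(2k),0)$. So $\val(\gamma)$ is rational with denominator at most $2k$, and $\psi=(2k)!\val$ takes integer values.

We now argue as in [S]. For $\alpha,\beta\in\Gamma$ the integers $\psi(m\alpha+\beta)-m\psi(\alpha)$ are non-decreasing in $m$ and at most $-\psi(-\beta)$. Their limit $\psi_\alpha(\beta)$ is again integer valued, superadditive and $\N$-homogeneous, and
$$\psi_\alpha\ge\psi,\qquad\psi_\alpha(\beta+\alpha)=\psi_\alpha(\beta)+\psi(\alpha).$$
An identity of the last kind survives further operations of this sort. Performing them for $\alpha,\be_0,\dots,\be_\nu$ in turn, we obtain an integral linear form which is $\ge\psi$ and agrees with $\psi$ at $\alpha$. Its value at $\be_i$ lies between $\psi(\be_i)$ and $-\psi(-\be_i)$, so there are only finitely many such forms. This proves (i).

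By Gordan's lemma the monoid $\{\gamma\mid\val(\gamma)\ge0\}$ is finitely generated. By Lemma 3.4 and subadditivity, $b_w$ is bounded above on it. Translating by multiples of $\be_0$, we see that $b_w+\val$ is bounded above on $\Gamma$. This gives (ii), and (iii) follows from Lemma 3.3.
\end{proof}

Take a minimal set of forms in (i). Fix one of them, and let $\ell:\Gamma\to\Z$ be its surjective positive multiple. We call $\alpha\in\ker\ell\setminus\{0\}$ \emph{regular} if all the other forms are positive at $\alpha$. By minimality the chosen form is strictly the least at some point, and we may move this point along $\be_0$. So the regular vectors are the non-zero lattice points of a non-empty open cone in $\ker\ell\otimes\mathbb R$, and they generate $\ker\ell$. For regular $\alpha$ and any $\beta\in\Gamma$ we have
\begin{equation}
\val(\beta+m\alpha)=\ell(\beta)/\ell(\be_0)\qquad(m\gg0).\tag{3.6}
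\end{equation}

Fix a regular $\alpha$ and put $u=t^\alpha$. For $M\ge1$ let $\cH_M\subset U(\g)$ be the polynomial algebra generated by the commuting elements $E_{ii}(u^m)$, $m\ge M$. Put $\cH=\cH_1$. By a \emph{point} of $w\in V$ we mean a $\C$-algebra homomorphism from $\cH/\Ann_{\cH}(w)$ to an algebraically closed field $F$.

\begin{stmt}{Lemma 3.7}
In the current algebra of $(i,j,t^\beta,u)$, suppose that $e(X^m)w=0$ for all $m\ge M$, where $M\ge1$.

(i) There is a monic polynomial $P=\sum P_lX^l\in\cH_M[X]$ such that
$$\sum_lf(X^{l+m})P_lHw=0\quad(m\ge0,\ H\in\cH),\qquad\sum_lh(X^{l+m})P_lw=0\quad(m\ge M).$$

(ii) For each point $\chi$ of $w$ there are $r\ge0$ and $\xi_1,\dots,\xi_r\in F^\times$ such that $\chi(h(X^m))=\xi_1^m+\dots+\xi_r^m$ for $m\gg0$.

(iii) If $r=0$ for every point of $w$, then $f(X^m)w=0$ for $m\gg0$.
\end{stmt}

\begin{proof}
(i) By Proposition 3.5(iii) there is an $N$ such that all products of $N$ of the $f(X^m)$, $m\ge0$, kill $w$. This property and the hypothesis pass from $w$ to every vector of $\cH w$. Lemma 1.4(i), applied to $sl_2\otimes\C[X^M]$, gives $P$ and the first relation for $m=0$. Brackets with $E_{jj}(u^m)$ give it for all $m$. Applying $e(X^M)$ gives the second relation.

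(ii) By (i) the sequence $\chi(h(X^m))$ satisfies a linear recurrence. So for $m\gg0$ it is a finite sum $\sum_\xi p_\xi(m)\xi^m$, with $\xi\in F^\times$ and polynomials $p_\xi$. For any $M'\ge M$, Lemma 1.4(i) shows that $\chi(\exp h(\log(1+zX^{M'})))$ is a polynomial $\prod_a(1+y_az)$. That is,
$$\chi(h(X^{M'l}))=\sum_ay_a^l\qquad(l\ge1).$$
Choose $M'$ so that the $\xi^{M'}$ are distinct. Comparing the two expressions, we find that each $p_\xi$ is a constant in $\N$.

(iii) Take $M'=M$ above. If $r=0$, then all $y_a$ vanish, so $\chi(P)$ is a power of $X$. If this holds for every point, then the lower coefficients of $P$ are nilpotent modulo $\Ann_{\cH}(w)$. Then $P$ divides a power of $X$ modulo this ideal, and (i) applies.
\end{proof}

\begin{stmt}{Proposition 3.8}
We have $\Rad=0$, and $\ell$ is a slope of $Q$.
\end{stmt}

\begin{proof}
Put $\kappa(\gamma)=\omega(\gamma,\alpha)$. We first show that
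\begin{equation}
\ker\kappa\text{ is a subgroup of finite index in }\ker\ell.\tag{3.9}
\end{equation}
Fix $w\ne0$. By Proposition 3.5(ii) and (3.6) there is an $N$ such that Lemma 3.7 applies, with some $M$, whenever $i\neq j$ and $\ell(\beta)\ge N$.

Suppose that $r=0$ in all these cases and for all points of $w$. Then $E_{ji}(t^{m\alpha-\beta})w=0$ for $m\gg0$ in all these cases. By Lemma 1.2(ii) we get $m\alpha-\beta\in S(w)$ if $\ell(\beta)$ is large and then $m$ is large. This is impossible, since $\val(m\alpha-\beta)<0$.

So $r\ge1$ for some $i,j,\beta$ and some point $\chi$. Write $\chi_i(m)=\chi(E_{ii}(u^m))$. If $\ell(\gamma-\beta)\ge N$, then
\begin{multline*}
(\kappa(\gamma)^m-1)\chi_i(m)=\kappa(\gamma-\beta)^m\big(\kappa(\beta)^m\chi_i(m)-\chi_j(m)\big)\\
+\big(\kappa(\gamma-\beta)^m\chi_j(m)-\chi_i(m)\big).
\end{multline*}
By Lemma 3.7(ii), for $m\gg0$ this is a sum of $r_\gamma\ge1$ terms $\xi^m$ with $\xi\in F^\times$. Hence $\kappa(\gamma)\ne1$ whenever $\ell(\gamma)$ is large, and so $\ker\kappa\subset\ker\ell$. For two such vectors $\gamma,\gamma'$, with terms $\xi$ and $\xi'$, we have
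$$(\kappa(\gamma')^m-1)\sum\xi^m=(\kappa(\gamma)^m-1)\sum\xi'^{\,m}\qquad(m\gg0).$$
Thus the multisets $\{\kappa(\gamma')\xi\}\cup\{\xi'\}$ and $\{\kappa(\gamma)\xi'\}\cup\{\xi\}$ coincide. Taking products gives $\kappa(\gamma')^{r_\gamma}=\kappa(\gamma)^{r_{\gamma'}}$. These vectors generate $\Gamma$, so $\kappa(\Gamma)$ has rank at most one. This proves (3.9).

Since the regular vectors generate $\ker\ell$, it follows that the values of $\omega$ on $\ker\ell$ are roots of unity.

Finally suppose that $0\ne\gamma\in\Rad$. Put $\gamma'=\gamma$ if $\gamma\notin\Z\be_0$, and $\gamma'=\be_1$ otherwise. Then $t_0$, $t^{\gamma'}$ and their inverses generate a quantum torus $A'$ in two variables whose parameter is a root of unity. The algebra $\widehat{gl}_n(A')$ is a subalgebra of $\g$. Over it, an irreducible quotient of a cyclic submodule of $V$ is restricted and integrable of level $k$. Apply (3.9) to this module. Now $\kappa$ has finite image, so its kernel has rank two, which is a contradiction.
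\end{proof}

This proves Theorem 3.1(i). For $\nu\ge2$ it also shows that $\val=\ell/\ell(\be_0)$, since the slope is unique.

\section*{\S4. Highest Weights and Tensor Factors}

We now prove Theorem 3.1(ii). We keep $V$ and $\ell$, and we use the notation of Section two for this slope. Rescaling the regular vector $\alpha$, we arrange that $u\in Z$, and that $\alpha$ generates $\ker\ell$ if $\nu=1$. Recall that $us=qsu$, where $q$ is not a root of unity. Our substitute for the space of highest weight vectors is
$$\Omega=\{w\in V\mid\text{for each monomial }x\in\n_+,\ (xu^m)w=0\text{ for }m\gg0\}.$$
It is stable under $\fl+\n_+$.

\begin{stmt}{Lemma 4.1}
$\Omega$ contains a non-zero common eigenvector of the $E_{ii}(1)$. If $\nu\ge2$, it can be chosen to be killed by $\n_+$.
\end{stmt}

\begin{proof}
Give $E_{ij}(t^\gamma)$ the integer height $n(2k)!\val(\gamma)+j-i$. For $\rho\ge1$ let $\fp_\rho$ be the span of the monomials of height at least $\rho$. Then $[\fp_\rho,\fp_{\rho'}]\subset\fp_{\rho+\rho'}$. The vectors killed by $\fp_1$ form a space stable under the $E_{ii}(1)$, which lies in $\Omega$ by (3.6). Moreover $\fp_1=\n_+$ if $\nu\ge2$. So it suffices to show that this space is non-zero.

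By Proposition 3.5(ii) each vector is killed by some $\fp_\rho$. Suppose that $w\ne0$ is killed by $\fp_{\rho+1}$, with $\rho\ge1$. Then $\fp_\rho$ acts on $U(\fp_\rho)w$ by commuting operators. We claim that all long enough products of these operators kill $w$. A non-zero product of maximal length is then killed by $\fp_\rho$, and the lemma follows by descending induction.

If $n\nmid\rho$, the monomials of height $\rho$ are off-diagonal, and the claim follows from Proposition 3.5(iii). If $n\mid\rho$, they span $\sum_iE_{ii}(A')$, where $A'$ is the span of the $t^\gamma$ with a certain positive value of $\val$. Take $p\in A'$, $i<j$, and $g=t^\beta$ with $\val(\beta)\ge0$. In the current algebra of $(i,j,g,p)$, the vector $w$ is killed by $e(X^l)$ for $l\ge1$ and by $h(X^l)$ for $l\ge2$. So Lemma 1.4(i) gives
$$\big(E_{ii}(gpg^{-1})-E_{jj}(p)\big)^Nw=0,$$
with $N$ independent of $p$. Let $\beta$ run through $0$ and a finite set of generators of $\Gamma$ on which $\val\ge0$. Since $\Rad=0$, the finitely many resulting spaces of operators span $\sum_iE_{ii}(A')$. The claim follows by polarization.
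\end{proof}

For a monomial $x=E_{ij}(t^\beta)$ and $m\ge1$ we have
\begin{equation}
[E_{aa}(u^m),x]=(\delta_{ai}q^{m\ell(\beta)}-\delta_{aj})\,xu^m,\tag{4.2}
\end{equation}
unless $i=j$ and $\beta=-m\alpha$. The right side vanishes for $x\in\fl$. Therefore, given $w\in\Omega$ and $y\in U(\fl+\n_+)$, we have $Hyw=yHw$ for all $H\in\cH_M$, provided $M$ is large.

We next introduce a notation for characters of $\cH$. For $m\ge1$ put $h_a(m)=[e_a(u^m),f_a(1)]$. Thus
$$h_a(m)=E_{aa}(u^m)-E_{a+1,a+1}(u^m)\quad(a<n),\qquad h_n(m)=E_{nn}(u^m)-q^mE_{11}(u^m).$$
Since $q^m\ne1$, those with $m\ge M$ freely generate $\cH_M$. For an algebraically closed field $F\supset\C$, let $\mathcal X$ be the quotient of $\Z\times F^\times$ by the relation $(a,\xi)\sim(a+n,q\xi)$. For $p=(a,\xi)$ we write $p+j=(a+j,\xi)$. This action of $\Z$ on $\mathcal X$ is free, and we call its orbits \emph{lines}.

A \emph{divisor} is a finite sum $D=\sum_{p\in\mathcal X}D(p)[p]$ with integer coefficients. It defines a homomorphism $\chi_D:\cH\to F$ by
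$$\chi_D(h_a(m))=\sum_{\xi\in F^\times}D(a,\xi)\,\xi^m\qquad(1\le a\le n).$$
The restriction of $\chi_D$ to any $\cH_M$ determines $D$. We write $D'<D$ if $D'-D$ is a non-empty sum of divisors $[p-1]-2[p]+[p+1]$. Such a sum is never zero, so this is a strict partial order.

\begin{stmt}{Lemma 4.3}
Let $w\in\Omega$ be killed by $\cH_M\cap\ker\chi_D$, and put $B=\chi_D(\cH_M)$. For monomials $x_1,\dots,x_r\in\n_-$ define a linear map $\Theta:B[X_1,\dots,X_r]\to V$ by
$$\Theta(\chi_D(H)X_1^{m_1}\cdots X_r^{m_r})=(x_1u^{m_1})\cdots(x_ru^{m_r})Hw.$$

(i) $\Theta$ vanishes on the ideal $(P(X_1),\dots,P(X_r))$, for some monic $P\in B[X]$.

(ii) There is a homomorphism $\theta:\cH_M\to B[X_1,\dots,X_r]$ with $H\Theta(G)=\Theta(\theta(H)G)$ for all $G$. If $M_1\ge M$ and $H\in\cH_{M_1}$, then $\theta(H)-\chi_D(H)\in(X_1^{M_1},\dots,X_r^{M_1})$.

(iii) The composite of $\theta$ with evaluation at $\boldsymbol\xi\in F^r$ is $\chi_D$ if $\boldsymbol\xi=0$. Otherwise it is $\chi_{D'}$ for some $D'<D$.
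\end{stmt}

\begin{proof}
(i) Consider the map $U(\n_-)\otimes B\to V$ given by $y\otimes\chi_D(H)\mapsto yHw$. The largest $B$-submodule $\mathcal I$ of its kernel is a left ideal. By Lemma 3.7(i), each monomial $x$ of degree $-1$ has a monic $P_x$ with $xP_x(u)B[u]\subset\mathcal I$. By Lemma 2.5 the same holds for each monomial in $\n_-$.

Now move a factor $x_jP(u)u^{m_j}$ to the right end of the product. The iterated brackets which arise are combinations of elements $xP(q^eu)u^m$. Here the monomial $x\in\n_-$ and the integer $e$ range over finite sets independent of $m_1,\dots,m_r$. It suffices to choose $P$ so that all these $P_x$ divide all these $P(q^eX)$.

(ii) Write $x_l=E_{i_lj_l}(t^{\beta_l})$. By (4.2) we may take
$$\theta(E_{aa}(u^m))=\chi_D(E_{aa}(u^m))+\sum_l(\delta_{ai_l}q^{m\ell(\beta_l)}-\delta_{aj_l})X_l^m.$$

(iii) The character $E_{aa}(u^m)\mapsto\delta_{aj}\xi^m$ has the divisor $[p]-[p-1]$, where $p=(j,\xi)$. Suppose that $\xi_l\ne0$. Put $p=(j_l,\xi_l)$ and $b=-\deg x_l>0$, so that $(i_l,q^{\ell(\beta_l)}\xi_l)=p+b$. Then the $l$-th term above adds to $D$ the divisor
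$$[p+b]-[p+b-1]-[p]+[p-1]=\sum_{j=0}^{b-1}\big([p+j-1]-2[p+j]+[p+j+1]\big).\qedhere$$
\end{proof}

\begin{stmt}{Lemma 4.4}
Let $D$ have non-negative coefficients. Suppose that $F$ is algebraic over the field generated over $\C$ by the $\xi$ occurring in $D$.

(i) The fraction field $K$ of $\chi_D(\cH_M)$ is independent of $M$, and $F$ is algebraic over $K$.

(ii) If $D'<D$, then each $\cH_M$ contains an $H$ with $\chi_{D'}(H)=0\ne\chi_D(H)$.
\end{stmt}

\begin{proof}
(i) The minimal recurrence of the sequence $\chi_D(h_a(m))$, $m\ge M$, is given by the product of the $X-\xi$ with $D(a,\xi)\ne0$. Its coefficients are the unique solution of a linear system over the field generated by the sequence, so they lie in that field. Its constant term is non-zero, so the earlier terms of the sequence lie there as well.

(ii) Otherwise the map $\chi_{D'}(H)\mapsto\chi_D(H)$ is well defined on $\chi_{D'}(\cH_M)$. It is a surjection between subalgebras of $F$, and its image has the same finite transcendence degree as $F$. So it is an isomorphism, and it extends to an automorphism of $F$ over $\C$. This automorphism acts on $\mathcal X$, commutes with translations, and carries $D'$ to $D$. In particular $D'$ has non-negative coefficients.

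Identify each line with $\Z$, and let $\mu_j=\sum p^jD(p)$ be the moments of $D$ on it. The number
$$\mathcal E(D)=\sum_{\text{lines}}(\mu_0\mu_2-\mu_1^2)$$
does not depend on the origins chosen, so $\mathcal E(D')=\mathcal E(D)$. On the other hand, adding $[p-1]-2[p]+[p+1]$ preserves $\mu_0$ and $\mu_1$ and raises $\mu_2$ by $2$. On a line where $D'\ne D$ we have $\mu_0>0$, since both divisors are non-negative. Hence $\mathcal E(D')>\mathcal E(D)$, a contradiction.
\end{proof}

We can now produce an eigenvector. The following result takes the place of a grading on $V$.

\begin{stmt}{Proposition 4.5}
There are a vector $v$ as in Lemma 4.1, an integer $M_0\ge1$, and a non-zero divisor $D$ over $\C$ with non-negative coefficients, such that $Hv=\chi_D(H)v$ for all $H\in\cH_{M_0}$.
\end{stmt}

\begin{proof}
Let $w$ be as in Lemma 4.1. Lemma 3.7 applies to the current algebras of $(a,a+1,1,u)$ and $(n,1,s,u)$, for which $h(X^m)$ is $h_a(m)$ and $q^{-m}h_n(m)$ respectively. By its part (i), the algebra $\cH/\Ann_{\cH}(w)$ is finitely generated. So some non-zero $v\in\cH w$ has a prime annihilator, and $v$ is again as in Lemma 4.1.

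By Lemma 3.7(ii) there are an integer $M_0$ and a non-negative divisor $D$, over some field $F$, such that the annihilator of $v$ in $\cH_{M_0}$ is $\cH_{M_0}\cap\ker\chi_D$. We may take $F$ as in Lemma 4.4.

Suppose that $v$ and $H_0v$ are linearly independent for some $H_0\in\cH_{M_0}$. By the density theorem there is a $y\in U(\g)$ with
$$yv=0,\qquad yH_0v=v.$$
Write $y=\sum y_l'y_l''$, where $y_l'$ is a product of monomials in $\n_-$ and $y_l''\in U(\fl+\n_+)$. Choose $M\ge M_0$ so that $\cH_M$ commutes with each $y_l''$ when applied to $v$ or to $H_0v$. Then Lemma 4.3 applies to the product $y_l'$ and to each of the vectors $w'=y_l''v$ and $w'=y_l''H_0v$.

In each case the algebra $B[X_1,\dots,X_r]/(P(X_1),\dots,P(X_r))$ is free over $B$. So it embeds in its scalar extension to $F$, which is a finite product of finite dimensional local algebras, supported at points $\boldsymbol\xi\in F^r$. If $M_1$ is large and $H\in\cH_{M_1}$, then $\theta(H)-\chi_D(H)$ vanishes in the factor at $\boldsymbol\xi=0$. By Lemmas 4.3(iii) and 4.4(ii) there is an $H_*\in\cH_M$ with $\chi_D(H_*)\ne0$ such that $\theta(H_*)$ vanishes in all the other factors. Thus
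$$H_*[H,y_l']w'=\Theta\big(\theta(H_*)(\theta(H)-\chi_D(H))\big)=0.$$
One $M_1$ and one $H_*$ serve for all the finitely many cases. It follows that $H_*[H,y]$ kills $v$ and $H_0v$ for every $H\in\cH_{M_1}$.

By Lemma 4.4(i) there are $H_1,H_2\in\cH_{M_1}$ with $\chi_D(H_2)\ne0$ and $H_2H_0v=H_1v$. Then
$$H_*H_2v=H_*(H_2yH_0v-H_1yv)=H_*y(H_2H_0v-H_1v)=0,$$
although $\chi_D(H_*H_2)\ne0$. This contradiction shows that $v$ is an eigenvector of $\cH_{M_0}$. Hence $F=\C$ by Lemma 4.4(i).

If $D$ were zero, then for $w=v$ we would always have $r=0$ in Lemma 3.7(ii). This was excluded in the proof of Proposition 3.8.
\end{proof}

Fix $v$, $M_0$ and $D$. For $M\ge M_0$, let $V_M^-$ be the sum of the generalized eigenspaces of $\cH_M$ in $V$ for the characters $\chi_{D'}$ with $D'<D$.

\begin{stmt}{Corollary 4.6}
(i) $\Omega\cap V_M^-=0$.

(ii) Let $w\in\Omega$ be an eigenvector of $\cH_M$ with character $\chi_D$, and let $x_1,\dots,x_r$ be monomials in $\n_-$, with $r\ge1$. If $x_rP(u)\C[u]$ kills $w$ for some polynomial $P$ with $P(0)\ne0$, then $x_1\cdots x_rw\in V_M^-$.
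\end{stmt}

\begin{proof}
(i) Otherwise $\Omega$ contains an eigenvector $w$ with character $\chi_{D'}$, where $D'<D$. We have $v\in U(\n_-)U(\fl+\n_+)w$. By the remark after (4.2) and Lemma 4.3, for large $M'$ the vector $v$ lies in a sum of generalized eigenspaces of $\cH_{M'}$ with divisors $D''\le D'$. This is impossible, since $D''\neq D$.

(ii) In Lemma 4.3 the map $\Theta$ now also vanishes on the ideal $(P(X_r))$. So only points with $\xi_r\ne0$ contribute.
\end{proof}

The rest of the proof of Theorem 3.1 splits into two cases.

\medskip\noindent\textbf{Case 1.} $\nu=1$.
\medskip

Here $d=1$ and $R=\C[u^{\pm1}]$. Let $\xi_W$ be the scalar by which $u$ acts on $W\in\mathcal W_\ell$. The sets $\{(a,\xi_W)\mid a\in\Z\}$ are exactly the distinct lines of $\mathcal X$. Put
$$\lambda_W=\sum_{a\in\Z}D(a,\xi_W)\varpi_a,\qquad L=L(\boldsymbol\lambda,0),$$
and let $v_0\in L$ be the product of the highest weight vectors. Then $h_a(m)$ acts on $v_0$ as $\sum_{W,j}D(a-nj,\xi_W)(q^j\xi_W)^m$, which is $\chi_D(h_a(m))$. Since $D\ne0$, the level of $L$ is positive.

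By Lemma 4.3(i) we can choose $M\ge M_0$ and a polynomial $P$ with $P(0)\ne0$ such that
$$e_a(u^m)v=0\quad\text{and}\quad f_a(u^mP(u))v=0\qquad\text{for all $a$ and all }m\ge M.$$
Let $G$ be the $\fk_M$-submodule of $V\oplus L$ generated by $(v,v_0)$. It is spanned by the words in the $f_a(u^m)$, $m\ge M$, applied to $(v,v_0)$. The $e_a(u^m)$ with $m\ge M$ shorten these words.

We claim that $G\cap V=0$. If not, $G$ contains a non-zero $(w,0)$ killed by all these $e_a(u^m)$. By Lemma 2.5, $w\in\Omega$. Write $(w,0)$ as a combination of words. The grading of $L$ shows that the empty word has coefficient zero. So $w\in V_M^-$ by Corollary 4.6(ii), which contradicts Corollary 4.6(i).

By Proposition 2.6(i), $G$ projects onto $L$. Thus $G$ is the graph of a non-zero $\fk_M$-homomorphism $L\to V$, and the space
$$V'=\bigcup_{M\ge1}\operatorname{Hom}_{\fk_M}(L,V)$$
is non-zero. Given $x\in\g$ and $M$, the brackets of $x$ with the generators of $\fk_{M'}$ lie in $\fk_M$ when $M'$ is large, by Lemma 2.5. Hence $V'$ is a $\g$-submodule of $\operatorname{Hom}_\C(L,V)$.

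The evaluation map $L\otimes V'\to V$ is a $\g$-homomorphism. It is injective, because $L$ is irreducible with scalar endomorphisms over every $\fk_M$. It is surjective, because $V$ is irreducible. So $V\cong L\otimes V'$, and $V'$ is irreducible.

On this tensor product $1\otimes x$ is the difference of the commuting operators $x$ and $x\otimes1$. Therefore $V'$ is restricted and integrable. Its level is less than $k$, so by induction on the level $V'\cong L(\boldsymbol\lambda',\zeta)$. Then $V$ contains $L(\boldsymbol\lambda+\boldsymbol\lambda',\zeta)$, and so is equal to it.

\medskip\noindent\textbf{Case 2.} $\nu\ge2$.
\medskip

Here $\n_+v=0$. For each $\gamma\in\ker\ell$, the element $E_{11}(1)-E_{22}(1)+c(\gamma)$ therefore has a non-negative eigenvalue on $v$. Hence $c(\ker\ell)$ acts as zero, and the $E_{ii}(Z)$ commute with $\fl$ on $V$. Put $T=U(\fl)v$. Then $\n_+T=0$ and $V=U(\n_-)T$, while $\cH_{M_0}$ and the $E_{ii}(1)$ act on $T$ by scalars.

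Brackets with $\fl$ show that $J_a=\{r\in R\mid f_a(r)T=0\}$ is a two-sided ideal of $R$. Suppose that $z=t^\gamma\in Z$ with $\gamma\ne0$, and that all $E_{ii}(z^l)$, $l\ge1$, act on $T$ by scalars. Then Lemma 1.4(i) shows that $J_a$ contains a non-zero polynomial in $z$. Since $z$ is invertible, we may take its constant term to be non-zero.

We apply this first with $\gamma=M_0\alpha$. The $f_a(R)$ generate $\n_-$, so Corollary 4.6 gives
$$\n_-V\subset V_{M_0}^-,\qquad V=T\oplus\n_-V,\qquad\Omega=T.$$
Any non-zero $\fl$-submodule $T_1\subset T$ satisfies $V=T_1+\n_-V$, so $T$ is an irreducible $\fl$-module. Moreover $T$ determines $V$. Indeed, $V$ is the quotient of $\widetilde T=U(\g)\otimes_{U(\fl+\n_+)}T$ by the largest submodule contained in $\n_-\widetilde T$.

It remains to identify $T$. By Schur's lemma all of $E_{ii}(Z)$ now acts on $T$ by scalars. So the ideal $J=Z\cap J_1\cap\dots\cap J_n$ has finite codimension in $Z$.

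Let $\mathfrak m_a$ be the subalgebra generated by $e_a(R)$ and $f_a(R)$, and put $T_a=U(\mathfrak m_a)T$. Modulo $c(\ker\ell)$, the algebra $\mathfrak m_a$ is isomorphic to $sl_2(R)=[gl_2(R),gl_2(R)]$. The ideal $J\,sl_2(R)$ is spanned by $e_a(JR)$, $f_a(JR)$ and $[e_a(R),f_a(JR)]$. It kills $T$, and hence $T_a$. So $\mathfrak m_a$ acts on $T_a$ through the finite dimensional algebra $sl_{2d}(Z/J)$. By the fact recalled before Lemma 1.5, this action is locally finite.

Now $\fl$ acts on $T$ through scalars and the commuting subalgebras $E_{aa}([R,R])\subset\mathfrak m_a$. Therefore $T$ is finite dimensional, and so is each $T_a$.

Each $T_a$ is irreducible over $\fl+\mathfrak m_a$. Indeed, a non-zero submodule contains a non-zero vector killed by $e_a(R)$. For $b\ne a$ the $e_b(R)$ commute with $f_a(R)$, so they kill $T_a$. The vector therefore lies in $\Omega=T$, and it generates $T_a$.

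It follows that the perfect ideal $\mathfrak m_a$ acts on $T_a$ through a semisimple quotient of $sl_{2d}(Z/J)$. This is a sum of copies of $sl_{2d}(\C)$, attached to finitely many of the simple $R$-modules $s^jW$. In the notation of Section two, the copy attached to $s^jW$ is the algebra of traceless matrices on the blocks $a-nj$ and $a+1-nj$ for $W$. In particular $T$ is an irreducible module for the sum of the algebras $sl_d(\C)$ of the single blocks.

Take a highest weight vector of $T$ for that sum. It is killed by all $e_a(R)$, so it is a highest weight vector for each of the algebras $sl_{2d}(\C)$. Its eigenvalues on their simple coroots lie in $\N$, and almost all are zero. Two of these algebras which share a block give the same values inside that block, since both restrict to the action of the same $E_{ii}([R,R])$. So these values are the coefficients of a family $\boldsymbol\lambda=(\lambda_W)$.

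Let $T'\subset L=L(\boldsymbol\lambda,0)$ be the $\fl$-module generated by the product of the highest weight vectors. Then $\n_+T'=0$ and $L=T'\oplus\n_-L$. By construction $T$ and $T'$ are isomorphic over $\sum_iE_{ii}([R,R])$. Also, for $z\in Z$, each $[e_a(z),f_a(1)]$ acts on both by the same scalar. The sum of these $n$ elements is
$$E_{11}(z-s^{-1}zs)+\phi(z)c(\beta_0).$$
Taking $z=1$, we see that $c(\beta_0)$, and hence every $c_i$, acts in the same way on $T$ and $T'$. Taking $z=t^\gamma$ with $\gamma\ne0$ and using $q_\gamma\ne1$, we get the same for every $E_{ii}(z)$. Finally the actions of the $E_{ii}(1)$ differ by a scalar independent of $i$. Hence $T\cong\C_\zeta\otimes T'$ for some $\zeta$, and so $V\cong L(\boldsymbol\lambda,\zeta)$.

This finishes the proof of Theorem 3.1. \qed

\section*{\S5. Applications}

We first read off the possible central charges. On $L(\boldsymbol\lambda,\zeta)$ the element $c(\gamma)$ acts as
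$$\sum_\ell\sum_{W\in\mathcal W_\ell}|\lambda_W|\,d_\ell\,\ell(\gamma).$$
Every non-zero module has an irreducible subquotient, so we obtain the following.

\begin{stmt}{Corollary 5.1}
The algebra $\widehat{gl}_n(\C_Q)$ has a non-zero restricted integrable module of non-zero level if and only if $\Rad=0$ and $Q$ has a slope. In that case the values of $(c_0,\dots,c_\nu)$ on the irreducible ones are exactly

(i) all pairs of integers with $c_0\ge1$, if $\nu=1$;

(ii) the positive integral multiples of $d_\ell\,(\ell(\be_0),\dots,\ell(\be_\nu))$, where $\ell$ is the unique slope, if $\nu\ge2$.
\end{stmt}

For example, let $\nu\ge2$ and let the $q_{ij}$ with $i<j$ be multiplicatively independent. Then there is no slope, so no vertex operator construction can produce a restricted integrable module of non-zero level. Next let $\nu=2$, let $q_{10}$ and $q_{20}$ be multiplicatively independent, and let $q_{12}$ be a primitive $d$-th root of unity. Then the levels which occur are exactly the multiples of $d$ in $\N$, and Theorem 2.3 realizes the least positive one.

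Level one requires a single factor in (2.4), with $|\lambda_W|=d_\ell=\ell(\be_0)=1$. This gives a converse to [BGT].

\begin{stmt}{Corollary 5.2}
Suppose that $\widehat{gl}_n(\C_Q)$ has an irreducible restricted integrable module $V$ of level one. Then $q_{10},\dots,q_{\nu0}$ are multiplicatively independent, and there are integers $m_i$ such that the elements $t_it_0^{-m_i}$, $1\le i\le\nu$, commute. For every factorization $n=MN$, the module $V$ is, up to a character, a summand of the Fock space $V_M$ with an action as in Theorem 2.3.
\end{stmt}

Finally we compare our list with the graded one. Call a module \emph{bounded} if, for some non-zero homomorphism $\ell':\Gamma\to\Z$, it has a $\Z$-grading bounded above in which each $E_{ij}(t^\gamma)$ has degree $\ell'(\gamma)$.

\begin{stmt}{Corollary 5.3}
For $\nu\ge2$ every irreducible restricted integrable module of non-zero level is bounded. For $\nu=1$ the module $L(\boldsymbol\lambda,\zeta)$ is bounded if and only if at most one slope occurs in $\boldsymbol\lambda$.
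\end{stmt}

\begin{proof}
A module with a single slope is graded by that slope. Conversely, suppose that $L(\boldsymbol\lambda,\zeta)$ is bounded for $\ell'$ and that the slope $\ell$ occurs. Let $\ell(\gamma)<0$. For large $m$, the highest weight vector of a non-trivial factor of slope $\ell$ is killed by $E_{21}(t^{-m\gamma})$ and has positive weight for the corresponding $sl_2$. So $E_{12}(t^{m\gamma})$ does not kill it, and does not kill the product of all the highest weight vectors either. Hence $\ell'(\gamma)\le0$. It follows that $\ell'$ is a positive multiple of $\ell$, so $\ell$ is unique.
\end{proof}

Unbounded modules already occur for $(c_0,c_1)=(2,0)$. One may take two Fock modules with slopes $\gamma_0+m\gamma_1$ and $\gamma_0-m\gamma_1$, for any $m\ge1$.

\medskip\noindent\textbf{Remark 5.4.} When $\Rad=0$ we have $\g=\g'\oplus\C I$. Omitting $\zeta$ therefore gives the classification for $\g'=\widehat{sl}_n(\C_Q)$, the core of the extended affine Lie algebra [BGK]. For $\nu=1$, its restricted integrable modules of level $k\ge1$ are identified in [CLTW1] with the equivariant quasi modules of the simple affine vertex algebra $L_{\widehat{sl}_\infty}(k,0)$. So Theorem 3.1 also classifies all the irreducible ones among these, graded or not. When $\Rad\ne0$, the universal central extension is larger than the algebra of [BGT] and can have restricted integrable modules of non-zero level, as in [MRY]. Theorem 3.1(i) makes no claim about that larger algebra.

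\end{document}
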